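# A short proof of the optimal complete entropy decay rate for Gaussian quantum Markov semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wan and Wu determined the complete modified logarithmic Sobolev (CMLSI) constant of a finite-mode Gaussian quantum Markov semigroup. It is an explicit eigenvalue and equals twice the GNS decay rate. Their proof rests on the quantum conditional entropy power inequality. We prove the full theorem from data processing and other textbook facts. The main observation is that a Gaussian channel whose matrix has squared norm at most $m/n$ factors through the operation "split the input into $n$ exchangeable parts and keep $m$".

## 1. The theorem

Hilbert spaces are separable. States are density operators, and we write $\omega(X)=\operatorname{Tr}\omega X$. The predual of a normal map $\Phi$ is $\Phi_*$. Identity maps on auxiliary systems are omitted from the notation. $D$ denotes Umegaki relative entropy.

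Let $W(z)$, $z\in\mathbb R^{2d}$, be the Weyl operators on the $d$-mode Fock space $\mathsf h$, with $W(z)W(w)=e^{-iz^{\mathsf T}Jw}W(z+w)$. Let $\rho$ be a faithful centered Gaussian state, so that
$$\rho(W(z))=e^{-z^{\mathsf T}\Sigma z/2},\qquad F:=\Sigma+iJ>0 .$$
Put $|z|_F^2=z^*Fz$ for $z\in\mathbb C^{2d}$, and let $\|X\|_\rho^2=\rho(X^*X)$ be the GNS norm. The normalized Weyl operators $V(z)=e^{z^{\mathsf T}\Sigma z/2}W(z)$ satisfy
$$\rho(V(z))=1,\qquad \rho(V(z)^*V(w))=e^{z^{\mathsf T}Fw}.\tag{1}$$

Let $(\Phi_t)$ be a Gaussian quantum Markov semigroup preserving $\rho$, with real drift matrix $Z$. Invariance forces its diffusion matrix to be $-Z^{\mathsf T}\Sigma-\Sigma Z$. Its defining formula and its complete positivity condition therefore read
$$\Phi_t(V(z))=V(e^{tZ}z),\qquad C_Z:=-Z^{\mathsf T}F-FZ\ge0 .$$
No detailed balance is assumed. Note that
$$\frac{d}{dt}|e^{tZ}z|_F^2=-(e^{tZ}z)^*C_Z(e^{tZ}z)\le 0.\tag{2}$$

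Let $E$ be the unique normal $\rho$-preserving conditional expectation onto the fixed-point algebra. It exists for every quantum Markov semigroup with a faithful normal invariant state [16].

The **CMLSI constant** $\alpha$ is the supremum of the $b\ge0$ such that
$$D(\Phi_{t*}\omega\,\|\,E_*\omega)\le e^{-bt}D(\omega\,\|\,E_*\omega)\tag{3}$$
for all $t\ge0$, all $k\ge1$, and all states $\omega$ on $\mathsf h\otimes\mathbb C^k$ with $D(\omega\|E_*\omega)<\infty$. The **GNS rate** $\lambda_{\rm GNS}$ is the largest $\lambda\ge 0$ such that $\|\Phi_tX\|_\rho\le e^{-\lambda t}\|X\|_\rho$ for all $t\ge0$ and all bounded $X$ with $EX=0$.

**Theorem 1** ([1, Theorem 3.2], together with Lemma 3.1 and Proposition 3.7 there). *Suppose that $P=\lim_{t\to\infty}e^{tZ}$ exists and that $Z\ne0$.*

*(i) In suitable symplectic coordinates, $Z=0\oplus Z_r$, $F=F_0\oplus F_r$ and $C_Z=0\oplus C_{Z,r}$, where $e^{tZ_r}\to0$. The first summand may be absent.*

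*(ii) We have*
$$\alpha=2\lambda_{\rm GNS}=\lambda_{\min}\big(F_r^{-1/2}C_{Z,r}F_r^{-1/2}\big).$$
*This number also equals*
$$\sup\{b\ge0: C_Z\ge b(F-P^{\mathsf T}FP)\}=\inf_{z\notin\ker_{\mathbb C}Z}\frac{z^*C_Zz}{\operatorname{dist}_F(z,\ker_{\mathbb C}Z)^2},$$
*and it is positive if and only if $\ker_{\mathbb C}C_Z=\ker_{\mathbb C}Z$.*

*(iii) At each fixed $t>0$, the smallest constant that can replace $e^{-bt}$ in (3) is $\|F_r^{1/2}e^{tZ_r}F_r^{-1/2}\|^2$, which is less than $1$.*

Section 6 proves the positivity criterion without assuming that $P$ exists. The separate results of [1] on hypercontractivity and $p$-logarithmic Sobolev inequalities are not treated here.

### Previous work

For the bosonic Ornstein–Uhlenbeck semigroup, the sharp entropy decay rate is due to Carlen and Maas [2]. De Palma and Huber [3, Theorem 9] obtained the one-mode estimate with an auxiliary system. In finite dimensions, Gao and Guo [5] showed that a positive CMLSI constant is equivalent to a positive GNS gap. Related entropy inequalities have been obtained from qubit central limits [6] and, for $q$-deformed algebras, from intertwining [7].

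The only earlier proof of Theorem 1 that I know is that of Liu, Wan and Wu [1]. It has two halves.

* **The decay estimate** uses the conditional entropy power inequality of De Palma and Trevisan [4]. That inequality rests on an integral de Bruijn identity, a conditional Stam inequality, and the long-time asymptotics of conditional entropy under the heat flow. To apply it, [1] proves energy and entropy bounds, computes an energy balance, and approximates the auxiliary system by finite-dimensional ones.
* **Optimality** uses finite-rank compressions, a second-order expansion of relative entropy, and three successive limits. The GNS rate is computed separately, by second quantization.

### What is new

The contribution is the proof, which is simpler in both halves.

* **The decay estimate** (Lemma 2) follows from one factorization, the chain rule and data processing. It needs no entropy power inequality, Fisher information, unbounded operator, energy bound or truncation.
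* **Optimality** (Lemma 4) follows from one explicit family of states and the Cauchy–Schwarz inequality. It works directly in infinite dimensions and for any conditional expectation, and no entropy is differentiated.
* These two lemmas close a cycle of four implications. The cycle gives the CMLSI constant, the GNS rate and the fixed-time coefficient together, without second quantization.

Several ideas have precedents. The convexity step in Lemma 2 is the argument behind Han's inequality [8]. Splitting a beam into equal parts and using subadditivity appears, for transmissivity $1/n$, in [9, 10], and concavity of entropy under pure loss is proved in [11]. Rescaling the channel matrix and using a strongly biased auxiliary qubit are both done in [1]; for the qubit, see also [5]. Lemma 3 is a crude form of the resolvent formula of Lesniewski and Ruskai [12]; compare the classical bounds in [13].

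## 2. Standard facts

If $\omega x_i=a_ix_i$ and $\sigma y_j=b_jy_j$ for orthonormal bases $(x_i)$ and $(y_j)$, then by definition
$$D(\omega\|\sigma)=\sum_{i,j}|\langle x_i,y_j\rangle|^2\,\phi(a_i,b_j),\qquad \phi(a,b)=a\log\frac ab-a+b\in[0,\infty].\tag{4}$$
We use the following properties, which hold in any dimension [14, Chapter 5].

**Data processing.** $D(\Lambda\omega\|\Lambda\sigma)\le D(\omega\|\sigma)$ for every channel $\Lambda$.

**Chain rule.** If $\mathcal E$ is a normal conditional expectation preserving a faithful state $\sigma$, then
$$D(\omega\|\sigma)=D(\omega\|\mathcal E_*\omega)+D(\mathcal E_*\omega\|\sigma).$$

**Domination.** If $\sigma'\le\kappa\sigma$ for states $\sigma,\sigma'$, then $D(\omega\|\sigma)\le D(\omega\|\sigma')+\log\kappa$.

We also use the Stone–von Neumann theorem, the weak\* density of the span of the Weyl operators, and the existence criterion for Gaussian channels [15, Chapter 12]. The criterion concerns two bosonic systems, the second marked by primes. For a real matrix $S$ and a real symmetric matrix $M$, the assignment
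$$W(z)\mapsto e^{-z^{\mathsf T}Mz/2}W'(Sz)$$
extends to a normal unital completely positive map if and only if $M+i(J-S^{\mathsf T}J'S)\ge0$. Taking $M=\Sigma-S^{\mathsf T}\Sigma'S$ gives the form we need.

**Gaussian channels.** Call a real matrix $S$ a *contraction* if $|Sz|_{F'}\le|z|_F$ for all complex $z$. For each contraction there is a unique normal unital completely positive map $\Gamma(S)$ with
$$\Gamma(S)V(z)=V'(Sz).$$
By (1), $\Gamma(S)_*\rho'=\rho$. In this notation $\Phi_t=\Gamma(e^{tZ})$.

## 3. The decay estimate

**Lemma 2.** *Let $\rho$ be a faithful centered Gaussian state, with matrix $F$, on a bosonic system $A$. Let $\eta\in[0,1]$, and let $T$ be a real matrix with $|Tz|_F^2\le\eta|z|_F^2$ for all complex $z$. For every auxiliary system $K$ and every state $\omega$ on $AK$ with $D(\omega\|\rho\otimes\omega_K)<\infty$,*
$$D(\Gamma(T)_*\omega\,\|\,\rho\otimes\omega_K)\le\eta\,D(\omega\,\|\,\rho\otimes\omega_K).$$

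*Proof.* The hypothesis persists when $\eta$ increases, so it suffices to treat $\eta=m/n$ with integers $1\le m\le n$. Restricting $K$ to the support of the marginal $\omega_K$, we may assume that $\omega_K$ is faithful.

*Factorization.* Give $j$ copies of $A$ the state $\rho^{\otimes j}$, whose matrix is $F^{\oplus j}$. Define
$$S(z_1,\dots,z_n)=\frac{z_1+\dots+z_n}{\sqrt n},\qquad Rz=\frac{\sqrt n}{m}\,(\underbrace{Tz,\dots,Tz}_{m}).$$
Then $S$ is a contraction by Cauchy–Schwarz, and $R$ is a contraction because $\frac nm|Tz|_F^2\le|z|_F^2$. Since $S(Rz,0,\dots,0)=Tz$, evaluation on the operators $V(z)$ gives
$$\Gamma(T)_*=\Gamma(R)_*\circ\operatorname{Tr}_{A_{m+1}\cdots A_n}\circ\,\Gamma(S)_* .\tag{5}$$

Let $\nu=\Gamma(S)_*\omega$, a state on $A_1\cdots A_nK$. It is invariant under permutations of the $A_i$, because $S$ is symmetric in its arguments. Let $\nu_j$ be its marginal on $A_1\cdots A_jK$, so that $\nu_0=\omega_K$, and put
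$$f(j)=D(\nu_j\,\|\,\rho^{\otimes j}\otimes\omega_K),\qquad 0\le j\le n.$$
Then $f(0)=0$. By (5) and data processing,
$$D(\Gamma(T)_*\omega\|\rho\otimes\omega_K)\le f(m),\qquad f(j)\le D(\omega\|\rho\otimes\omega_K)<\infty\quad\text{for all }j.$$
It remains to show that $f(m)\le\frac mnf(n)$.

*Convexity.* Apply the chain rule to the conditional expectation whose predual replaces $A_1$ by $\rho$. By symmetry this predual sends $\nu_j$ to $\rho\otimes\nu_{j-1}$, with $\nu_{j-1}$ placed on $A_2\cdots A_jK$. Hence
$$f(j)-f(j-1)=D(\nu_j\,\|\,\rho\otimes\nu_{j-1}).$$
Tracing out $A_{j+1}$ sends the pair $(\nu_{j+1},\rho\otimes\nu_j)$ to the pair $(\nu_j,\rho\otimes\nu_{j-1})$. By data processing, the increments of $f$ are nondecreasing. The average of the first $m$ increments is therefore at most the average of all $n$. That is, $f(m)/m\le f(n)/n$. ∎

## 4. Optimality

Nothing in this section uses Gaussianity.

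**Lemma 3.** *Let $\omega,\sigma$ be states with $D(\omega\|\sigma)<\infty$, let $u$ be a bounded operator, and let $N\ge e$. Then*
$$(\log N-1)\,|\omega(u)-\sigma(u)|^2\le D(\omega\|\sigma)\,\big(\omega(u^*u)+N\sigma(uu^*)\big).$$

*Proof.* Let $a,b\ge0$, not both zero. For $1/N\le s\le1$ we have $sa+(1-s)b\le s(a+Nb)$. Taylor's formula in the variable $a$ then gives
$$\phi(a,b)=(a-b)^2\int_0^1\frac{(1-s)\,ds}{sa+(1-s)b}\ \ge\ \frac{(a-b)^2}{a+Nb}\int_{1/N}^1\frac{1-s}{s}\,ds\ \ge\ (\log N-1)\frac{(a-b)^2}{a+Nb}.$$
In the eigenbases of (4),
$$\omega(u)-\sigma(u)=\sum_{i,j}(a_i-b_j)\langle x_i,y_j\rangle\langle y_j,ux_i\rangle,$$
$$\omega(u^*u)+N\sigma(uu^*)=\sum_{i,j}(a_i+Nb_j)\,|\langle y_j,ux_i\rangle|^2 ,$$
and both series converge absolutely. In the first series use
$$\sqrt{\log N-1}\;|a_i-b_j|\le\sqrt{\phi(a_i,b_j)}\,\sqrt{a_i+Nb_j},$$
and apply Cauchy–Schwarz. ∎

**Lemma 4.** *Let $\rho$ be a faithful state on $\mathsf h$. Let $\Phi$ be a normal unital completely positive map and $E$ a normal conditional expectation on $\mathcal B(\mathsf h)$, both preserving $\rho$. Let $\eta\ge0$, and suppose that*
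$$D(\Phi_*\omega\|E_*\omega)\le\eta\,D(\omega\|E_*\omega)$$
*for all states $\omega$ on $\mathsf h\otimes\mathbb C^2$ with $D(\omega\|E_*\omega)<\infty$. Then $\|\Phi X\|_\rho^2\le\eta\|X\|_\rho^2$ whenever $EX=0$.*

*Proof.* Let $G_0=\rho^{1/2}$ and $G_1=\rho^{1/2}B$, where $B$ is bounded and $\operatorname{Tr}G_1G_1^*=1$. Then $G_1G_1^*\le\kappa\rho$ with $\kappa=\|B\|^2$. Define
$$\Lambda(|i\rangle\langle j|)=G_iG_j^*\otimes|i\rangle\langle j|,\qquad i,j\in\{0,1\}.$$
This map preserves the trace and has a positive Choi matrix, so it is a channel from $\mathbb C^2$ to $\mathsf h\otimes\mathbb C^2$. For $0<q<1$, put
$$L=\log(1/q),\qquad \psi=\sqrt{1-q}\,|0\rangle+\sqrt q\,|1\rangle,\qquad\omega=\Lambda(|\psi\rangle\langle\psi|).$$

*The input entropy.* Let $\tau=\operatorname{diag}(1-q,q)$ and $\sigma=\rho\otimes\operatorname{diag}(1,\kappa q)/(1+\kappa q)$. The state $\sigma$ is faithful and $E_*$-invariant, and $\Lambda(\tau)\le(1+\kappa q)\sigma$. The chain rule, domination and data processing give, in that order,
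$$D(\omega\|E_*\omega)\le D(\omega\|\sigma)\le D(\omega\|\Lambda(\tau))+\kappa q\le D\big(|\psi\rangle\langle\psi|\,\big\|\,\tau\big)+\kappa q .$$
The last relative entropy equals $qL-(1-q)\log(1-q)\le q(L+1)$. By hypothesis, therefore,
$$D(\Phi_*\omega\|E_*\omega)\le\eta\,q\,(L+1+\kappa).\tag{6}$$

*The output entropy.* Let $EX=0$ and $u=X\otimes|1\rangle\langle0|$. Put $c=\operatorname{Tr}\big(G_1^*\,\Phi(X)\rho^{1/2}\big)$. Reading off the blocks of $\omega$, we find
$$\begin{aligned}(\Phi_*\omega)(u)&=\sqrt{q(1-q)}\;c, & (E_*\omega)(u)&=0,\\ (\Phi_*\omega)(u^*u)&=(1-q)\|X\|_\rho^2, & (E_*\omega)(uu^*)&\le q\|X\|^2 .\end{aligned}$$
Apply Lemma 3 to $\Phi_*\omega$ and $E_*\omega$ with $N=1/(qL)=e^L/L\ge e$. Using (6) and dividing by $q$, we get
$$(L-\log L-1)(1-q)\,|c|^2\le\eta\,(L+1+\kappa)\Big(\|X\|_\rho^2+\frac{\|X\|^2}{L}\Big).$$
Divide by $L$ and let $q\to0$. This gives $|c|^2\le\eta\|X\|_\rho^2$.

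Since $\rho$ is faithful, the operators $\rho^{1/2}B$ form a dense subspace of the Hilbert–Schmidt class. The supremum of $|c|$ over the allowed $G_1$ is therefore $\|\Phi(X)\rho^{1/2}\|_2=\|\Phi X\|_\rho$. ∎

## 5. Proof of Theorem 1

**Step 1: the splitting.** Since $e^{tZ}P=Pe^{tZ}=P$, the real matrix $P$ is idempotent and $ZP=PZ=0$. By (2), $P$ is a contraction. A contractive idempotent on a Hilbert space is an orthogonal projection, so
$$P^{\mathsf T}F(1-P)=0 .$$
Taking real and imaginary parts shows that the decomposition $\mathbb R^{2d}=\operatorname{ran}P\oplus\ker P$ is orthogonal for both $\Sigma$ and $J$. In particular $J$ is nondegenerate on each summand. Choosing symplectic bases of the summands gives (i), with $P=1\oplus0$.

This change of basis acts on $Z,P$ by similarity and on $F,C_Z$ by congruence, so it does not affect the supremum, the infimum or the kernel condition in (ii). By the Stone–von Neumann theorem we may now write
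$$\mathsf h=\mathsf h_0\otimes\mathsf h_r,\qquad\rho=\rho_0\otimes\rho_r,\qquad\Phi_t=\mathrm{id}\otimes\Gamma(e^{tZ_r}).$$

We claim that $E=\Gamma(P)=\mathrm{id}\otimes\rho_r(\cdot)1$. This map is a $\rho$-preserving conditional expectation, and every $\Phi_t$ fixes its range pointwise. By (1), $\|\Phi_tX-\Gamma(P)X\|_\rho\to0$ for $X=V(z)$. These operators span a $\|\cdot\|_\rho$-dense subspace, and all the maps contract $\|\cdot\|_\rho$ by the Kadison–Schwarz inequality. The convergence therefore holds for every bounded $X$. Thus each fixed point satisfies $X=\Gamma(P)X$, which proves the claim.

**Step 2: four equivalent statements.** Fix $t\ge0$ and $\eta\in[0,1]$, and put $T=e^{tZ_r}$. The following are equivalent.

* (a) $|Tz|_{F_r}^2\le\eta|z|_{F_r}^2$ for all complex $z$.
* (b) Inequality (3) holds at time $t$, with $\eta$ in place of $e^{-bt}$, for every $k$.
* (c) The same holds for $k=2$.
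* (d) $\|\Phi_tX\|_\rho^2\le\eta\|X\|_\rho^2$ whenever $EX=0$.

For (a)⇒(b), apply Lemma 2 with $A=\mathsf h_r$ and $K=\mathsf h_0\otimes\mathbb C^k$, noting that $E_*\omega=\rho_r\otimes\omega_K$. The implication (b)⇒(c) is trivial, and (c)⇒(d) is Lemma 4.

For (d)⇒(a), write $z=x+iy$ with $x,y$ real vectors in the second summand, and set
$$X_\varepsilon(z)=\frac{V(\varepsilon x)-1}{\varepsilon}+i\,\frac{V(\varepsilon y)-1}{\varepsilon}.$$
Then $EX_\varepsilon(z)=0$ and $\Phi_tX_\varepsilon(z)=X_\varepsilon(Tz)$. By (1),
$$\rho\big((V(\varepsilon v)-1)^*(V(\varepsilon w)-1)\big)=e^{\varepsilon^2v^{\mathsf T}Fw}-1$$
for real $v,w$. Hence $\|X_\varepsilon(z)\|_\rho^2\to|z|_{F_r}^2$ as $\varepsilon\to0$, and (d) implies (a).

**Step 3: the constants.** By (2), for $b\ge0$,
$$|e^{tZ_r}z|_{F_r}^2\le e^{-bt}|z|_{F_r}^2\ \text{ for all } t\ge 0\text{ and all }z\quad\Longleftrightarrow\quad C_{Z,r}\ge bF_r .$$
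One direction is differentiation at $t=0$, and the other is Grönwall's inequality. Step 2 with $\eta=e^{-bt}$ now gives
$$\alpha=2\lambda_{\rm GNS}=\max\{b\ge0:C_{Z,r}\ge bF_r\}=\lambda_{\min}\big(F_r^{-1/2}C_{Z,r}F_r^{-1/2}\big).$$
Since $Z_r$ is invertible, $\ker_{\mathbb C}Z$ is the complexified first summand. Therefore
$$F-P^{\mathsf T}FP=0\oplus F_r,\qquad\operatorname{dist}_F(z_0\oplus z_r,\ker_{\mathbb C}Z)=|z_r|_{F_r},$$
$$\ker_{\mathbb C}C_Z=\ker_{\mathbb C}Z\oplus\ker_{\mathbb C}C_{Z,r}.$$
These three identities give the remaining assertions of (ii).

The formula in (iii) is the equivalence (a)⇔(b). For $z\ne0$, the function $t\mapsto|e^{tZ_r}z|_{F_r}^2$ is positive, real-analytic and nonincreasing, and it tends to $0$. It is therefore strictly decreasing. By compactness of the unit sphere, the coefficient is less than $1$ for $t>0$. ∎

## 6. Positivity without the convergence assumption

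**Corollary 5** ([1, Corollary 3.8]). *For every semigroup as in Section 1, $\alpha>0$ if and only if $\ker_{\mathbb C}C_Z=\ker_{\mathbb C}Z$. Either condition implies that $e^{tZ}$ converges as $t\to\infty$.*

*Proof.* If $Z=0$, then $C_Z=0$, $\Phi_t=E=\mathrm{id}$ and $\alpha=\infty$. Otherwise, by Theorem 1, it suffices to show that each condition implies convergence. By (2), $e^{tZ}$ is bounded for $t\ge0$.

Suppose that the kernels agree. If $Zz=i\theta z$ with $\theta$ real, then $z^*C_Zz=0$. Hence $C_Zz=0$, and so $Zz=0$. Thus $Z$ has no nonzero imaginary eigenvalue. By the Jordan form, the bounded semigroup $e^{tZ}$ converges.

Suppose that $\alpha>0$. Let $\omega$ be a state with $\omega\le\kappa\rho$ for some $\kappa$. Then $D(\omega\|E_*\omega)\le D(\omega\|\rho)\le\log\kappa$. By (3) and Pinsker's inequality $\|\omega-\sigma\|_1^2\le2D(\omega\|\sigma)$, we have $\Phi_{t*}\omega\to E_*\omega$ in trace norm. In particular, for real $z$,
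$$\omega(V(e^{tZ}z))\to\omega(EV(z)).$$
Such states $\omega$ separate bounded operators, because $\rho$ is faithful. Since $V$ is strongly continuous, every limit point $v$ of the bounded trajectory $e^{tZ}z$ satisfies $V(v)=EV(z)$. By (1), $V$ is injective. The trajectory thus has only one limit point, and it converges. ∎
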